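# The effective size of a quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum graph with leads and internal length $V$ has $\frac2\pi WR+O(1)$ resonances in the disc of radius $R$. Davies, Exner and Lipovský proved that $0\le W\le V$ and decided when $W=V$. We compute $W$. For every time-reversal invariant coupling, and all edge lengths outside finitely many hyperplanes, $W$ is the value of an explicit linear program whose constraints are read off one vertex at a time. For arbitrary self-adjoint couplings the same holds for almost every magnetic field. For all couplings and all lengths, the program gives the best possible upper bound in terms of the lengths and the local ranks. In the time-reversal invariant case we also find the slopes and densities of the logarithmic strips of resonances for generic lengths.

## 1. Setting and previous results

Let $\Gamma$ be a finite metric graph with internal edges $e\in E$ of lengths $\ell_e>0$ and finitely many leads. Loops and multiple edges are allowed. Put $V=\sum_e\ell_e$. A vertex $v$ meets $p_v$ ends of internal edges and $q_v$ leads. Its degree is $d_v=p_v+q_v$, and it is *balanced* if $p_v=q_v$.

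The operator is $-d^2/dx^2$ with the general self-adjoint conditions
$$(U_v-I)\Psi_v+i(U_v+I)\Psi_v'=0,\qquad U_v\text{ unitary},\tag{1}$$
where $\Psi_v$ and $\Psi_v'$ collect the boundary values and outward derivatives at $v$. The coupling is *time-reversal invariant* if $U_v^{\mathsf T}=U_v$ for all $v$, that is, if the operator commutes with complex conjugation. This includes the Kirchhoff, $\delta$, $\delta'_s$ and Robin conditions.

Let $N(R)$ count the resonances with $|k|<R$, with multiplicity and including eigenvalues. The main theorem of Davies, Exner and Lipovský [DEL, Theorem 3.3], extending the Kirchhoff case of Davies and Pushnitski [DP], states that
$$N(R)=\frac{2W}{\pi}R+O(1),\qquad 0\le W\le V,$$
and gives a vertex-by-vertex criterion for $W<V$. It does not give the value of the *effective size* $W$ when $W<V$. Section 7.2 of [DEL] raises the question of geometric rules for $W$ and shows by example that the problem is global.

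The best further results I know of are the following.

* For **equilateral** graphs, Lipovský [Li] expresses $W$ through the number of nonzero eigenvalues of the global bond scattering matrix. For Kirchhoff coupling and edge length $\ell$ he proves $W\le V-\frac\ell2(n_{\rm bal}+n_{\rm iso})$. Here $n_{\rm bal}$ counts balanced vertices and $n_{\rm iso}$ those with no balanced neighbour. He has a further bound for graphs containing a square of balanced vertices.
* Exner and Lipovský [EL] show that a magnetic field can change $W$, but not whether $W=V$. They decide when $W=0$ for graphs with one internal edge.
* For a single balanced Kirchhoff vertex with shortest incident edge $\ell_{\min}$, the rule $W=V-\ell_{\min}$ is stated in [LLS], where it is derived for a particular graph, and in the review [A+]. Corollary 4 shows that it needs an extra hypothesis.
* The resonances lie in finitely many logarithmic strips [DEL, AK]. For semiclassical $\delta$-potentials on the line, the strips are analysed in [DMW, Br].

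## 2. Results

Let $H$ be the set of ends of internal edges (*half-edges*), and let $H_v$ be the set of those at $v$. We write an edge as $e=\{h,\bar h\}$, and put $e(h)=e$ and $\bar X=\{\bar h:h\in X\}$.

The scattering matrix of $v$ is
$$S_v(k)=[(k-1)U_v+(k+1)I]^{-1}[(k+1)U_v+(k-1)I].$$
Let $\sigma_v$ be its $H_v\times H_v$ block, regarded as a matrix over the field $\mathbb C(k)$. Thus "nonzero" always means "not identically zero in $k$". For $X,Y\subseteq H_v$, let $\sigma_v[Y,X]$ be the submatrix with rows $Y$ and columns $X$, and let $r_v(Y,X)$ be its rank. Empty determinants equal $1$.

Let $Q$ be the set of $x\in[0,1]^H$ such that
$$\sum_{h\in X}x_h\ \le\ r_v(Y,X)+\sum_{h\in H_v\setminus Y}x_{\bar h}\qquad\text{for all }v\text{ and all }X,Y\subseteq H_v.\tag{2}$$
One may think of $x_h$ as a flow entering $v$ through $h$, of which at most $r_v(Y,X)$ units can pass from $X$ to $Y$. Let $P\subseteq[0,1]^E$ be the image of $Q$ under $t_e=\frac12(x_h+x_{\bar h})$, and define
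$$\boxed{\,W^*=\max_{t\in P}\ \sum_{e\in E}\ell_et_e .\,}\tag{3}$$

Call $\ell$ *generic* if $\sum_e n_e\ell_e\ne0$ for every nonzero $n\in\{0,\pm1,\pm2\}^E$. This excludes finitely many hyperplanes. Rationally independent lengths are generic.

**Theorem 1.** *Let the unitary matrices $U_v$ be arbitrary.*

**(a)** *For all lengths, $W\le W^*\le V$. Moreover, $W=V$ iff $W^*=V$ iff $\det\sigma_v\neq0$ for every $v$.*

**(b)** *Suppose that (3) has a unique maximizer $t^*$, as it does for every generic $\ell$. Then*
$$N(R)=\frac{2W^*}{\pi}R+O(1)$$
*in each of the following cases:*

1. *the coupling is time-reversal invariant;*
2. *$t^*\in\{0,1\}^E$, which is automatic if the internal graph is a tree;*
3. *a magnetic field is added whose phases lie outside a certain closed null set, independent of $\ell$.*

**(c)** *For every $\ell$, generic or not, there is a quantum graph with the same internal metric graph and the same ranks $r_v$, possibly with more leads, for which $W=W^*$. It can be taken time-reversal invariant if $\Gamma$ is.*

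The last sentence of (a) recovers the criterion of [DEL], in the form given in [Li, Theorem 5.2]. The main new assertion is (b)1, which follows from the next theorem.

Put $\mathcal F_v=\{X\subseteq H_v:\det\sigma_v[X,X]\ne0\}$. For $t\in\mathbb R^E$ put $t|_v=(t_{e(h)})_{h\in H_v}$. A family $\pi$ of probability measures $\pi_v$ on $\mathcal F_v$ is *consistent* if, for each edge $e=\{h,\bar h\}$ with $h\in H_v$ and $\bar h\in H_{v'}$,
$$\pi_v\{X: h\in X\}=\pi_{v'}\{X:\bar h\in X\}=:t_e(\pi).$$
The degree $\deg_k$ of a rational function is the degree of its numerator minus that of its denominator.

**Theorem 2.** *Let the coupling be time-reversal invariant.*

**(a)** *The Newton polytope of the secular polynomial $D$, defined in (6) below, is exactly $2P$, and*
$$P=\{t:\ t|_v\in\operatorname{conv}\{\mathbf 1_X:X\in\mathcal F_v\}\text{ for every }v\}.$$

**(b)** *Let $\ell$ be generic, and let $\mu_1,\dots,\mu_n$ be the break points of the convex piecewise linear function*
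$$\Lambda(\mu)=\max_{\pi\text{ consistent}}\Big(2\mu\,\ell\cdot t(\pi)+\sum_v\sum_{X\in\mathcal F_v}\pi_v(X)\deg_k\det\sigma_v[X,X]\Big).$$
*For some $K$, all but finitely many resonances lie in the strips $|\operatorname{Im}k+\mu_j\log|k||\le K$. The number with $|k|<R$ in the $j$-th strip is $\frac1\pi\big(\Lambda'(\mu_j+)-\Lambda'(\mu_j-)\big)R+O(1)$.*

For permutation-symmetric couplings the answer is purely combinatorial. Let $J$ be the all-ones matrix. Call $v$ *special* if $U_v=\pm(\frac2{d_v}J-I)$, that is, if its coupling is Kirchhoff or anti-Kirchhoff. For $A\subseteq E$, let $\ell(A)$ be its total length, and let $\deg_A v$ be the number of its half-edges at $v$. Cycles may have one or two edges.

**Theorem 3.** *Let every $U_v$ be a linear combination of $I$ and $J$.*

**(a)** *$P$ is the set of $t\in[0,1]^E$ such that*
$$\sum_{h\in X}(1-t_{e(h)})+\sum_{h\in H_v\setminus X}t_{e(h)}\ge1\tag{4}$$
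*for every special $v$ and every $X\subseteq H_v$ with $|X|=d_v/2$.*

**(b)** *For generic $\ell$ and every magnetic field, including zero,*
$$W=V-\min_{(A,C)}\Big(\ell(A)+\tfrac12\ell(C)\Big).\tag{5}$$
*The minimum is over disjoint sets $A,C\subseteq E$ such that:*

* *$C$ is a union of vertex-disjoint cycles, none of which has flux $\equiv\pi/2 \pmod\pi$ or meets a vertex where $U_v$ is scalar;*
* *$\deg_Av\ne\frac12(p_v-q_v)$ at every special vertex $v$ not on $C$.*

**Corollary 4.** *Assume Kirchhoff coupling, no magnetic field, and at least one balanced vertex.*

**(a)** *For all lengths, $W\le V-\sum_vy_v$ whenever $y\ge0$ is supported on the balanced vertices and $y_v+y_{v'}\le\ell_e$ for each edge $e$ with endpoints $v,v'$.*

**(b)** *For generic lengths, $W\ge(1-1/p)V$, where $p$ is the least $p_v$ among balanced vertices. The constant is sharp.*

**(c)** *Suppose the graph has no loops or multiple edges, and no two balanced vertices are adjacent or have a common neighbour. Let $\ell_{\min}(v)$ be the least length of an edge at $v$. Then, for all lengths,*
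$$W\le V-\sum_{v\text{ balanced}}\ell_{\min}(v).$$
*Equality holds iff $\sum_{v'}\big(1-\frac{2}{p_{v'}-q_{v'}}\big)\ne0$ for every balanced $v$, where $v'$ runs over the vertices joined to $v$ by an edge of length $\ell_{\min}(v)$.*

Part (a), with $y_v\in\{\ell/2,\ell\}$, contains the equilateral bound of [Li] quoted above. By (b), generically at most half of the resonances are lost, unless some balanced vertex is just an interior point of a lead. By (c), the rule $W=V-\ell_{\min}$ fails when, for instance, the unique shortest edge ends at a vertex with three internal edges and one lead.

We do not obtain a general formula for $W$ on the exceptional hyperplanes, or for every coupling that breaks time reversal. Section 7 shows that in these cases $W$ is not determined by the lengths and the ranks $r_v$.

## 3. The secular polynomial

We use linear programming duality and two classical theorems.

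**Zeros of exponential sums** ([La], [BC, Chapter 12]; see also [DEL, Theorem 3.1] and its proof). Let $f(k)=\sum_jb_j(k)e^{i\tau_jk}$ be a finite sum with distinct real $\tau_j$ and nonzero rational $b_j$. Put $\lambda(\mu)=\max_j(\deg_kb_j+\mu\tau_j)$. For some $K$, all but finitely many zeros of $f$ lie in the strips $|\operatorname{Im}k+\mu\log|k||\le K$, where $\mu$ runs over the break points of $\lambda$. Each such strip contains $\frac1\pi(\lambda'(\mu+)-\lambda'(\mu-))R+O(1)$ zeros with $|k|<R$. The total is $\frac1\pi(\max\tau_j-\min\tau_j)R+O(1)$.

**Matroid intersection** (Edmonds [Ed]; see [Sc, Chapter 41]). Consider two matroids on one ground set, with rank functions $\rho_1,\rho_2$. The convex hull of the indicator vectors of their common independent sets consists of all $y\ge0$ with $\sum_{i\in Z}y_i\le\min(\rho_1(Z),\rho_2(Z))$ for every subset $Z$.

Put $\sigma=\bigoplus_v\sigma_v$. Let $T$ be the $H\times H$ matrix with $T_{h\bar h}=z_h$ and all other entries zero. Define
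$$\widetilde D\big((z_h)_{h\in H}\big)=\det(I-\sigma T),\qquad D\big((z_e)_{e\in E}\big)=\widetilde D\big|_{z_h=z_{\bar h}=z_{e(h)}}.\tag{6}$$

We recall why $D$ describes the resonances (cf. [Li, Theorem 4.5]). On an edge, write a solution as $b_he^{ikx}+b_{\bar h}e^{ik(\ell_e-x)}$, where $x$ is the distance from the end $h$. On each lead take a multiple of $e^{ikx}$. The outgoing amplitude at $h$ is $b_h$, the incoming one is $e^{ik\ell_e}b_{\bar h}$, and nothing comes in along the leads. Condition (1) becomes
$$[(k-1)U_v+(k+1)I]\,(\mathrm{out}_v-S_v\,\mathrm{in}_v)=0 .$$
The determinant of this system is $D(e^{ik\ell})\prod_v\det[(k-1)U_v+(k+1)I]$. The product is a polynomial in $k$ that does not vanish at $k=1$. The resonance determinant of [DEL] uses the basis $\sin kx,\cos kx$ instead, which only contributes a factor $\text{const}\cdot e^{-ikV}$. Hence, with finitely many exceptions, the resonances are the zeros of $D(e^{ik\ell})$, with multiplicity.

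Since $D$ has constant term $1$,
$$2W\text{ is the largest }\tau\text{ such that }e^{ik\tau}\text{ has a nonzero coefficient in }D(e^{ik\ell}).\tag{7}$$

A magnetic field is described by phases $\varphi_h=-\varphi_{\bar h}$. The flux of a cycle is the sum of the phases along it. The field replaces $D$ by the polynomial $D_\varphi$ obtained from $\widetilde D$ by setting $z_h=e^{i\varphi_h}z_{e(h)}$. Equivalently, it conjugates each $U_v$ by a diagonal unitary matrix [EL]. This does not change the ranks $r_v$.

Expanding $\det(I-T\sigma)$ in principal minors gives
$$\widetilde D=\sum_{X\subseteq H}c_X\prod_{h\in X}z_h,\qquad c_X=(-1)^{|X|}\det(\sigma_{\bar h g})_{h,g\in X}.\tag{8}$$
This is the subdeterminant form of the pseudo-orbit expansion [BHJ, WGTR]. Define $m(X)\in\{0,1,2\}^E$ by $m(X)_e=|X\cap e|$. The coefficient of $z^m$ in $D$ is $\sum_{m(X)=m}c_X$.

**Lemma 5.** *$Q=\operatorname{conv}\{\mathbf 1_X:c_X\ne0\}$. Consequently $2P=\operatorname{conv}\{m(X):c_X\neq0\}$.*

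*Proof.* Let $M_1$ be the column matroid of $[\,I\mid\sigma\,]$ over $\mathbb C(k)$. Denote column $h$ of $I$ by $h^0$ and column $h$ of $\sigma$ by $h^1$. The set $(H\setminus Y)^0\cup X^1$ has rank
$$|H\setminus Y|+\operatorname{rank}\sigma[Y,X]=\sum_v\big(|H_v\setminus Y|+r_v(Y\cap H_v,X\cap H_v)\big).$$
Let $M_2$ be the partition matroid whose independent sets contain at most one element of each pair $\{\bar h^0,h^1\}$. Both matroids have rank $|H|$. Their common bases are the sets $(H\setminus\bar X)^0\cup X^1$ with $c_X\ne0$.

Given $x\in[0,1]^H$, put $y(h^1)=x_h$ and $y(h^0)=1-x_{\bar h}$. This vector satisfies the rank inequalities of $M_2$, and its coordinates sum to $|H|$. By the rank formula above, it satisfies the rank inequalities of $M_1$ exactly when (2) holds.

By Edmonds' theorem, $x\in Q$ iff $y$ is a convex combination of indicator vectors of common independent sets. Since the coordinate sum is $|H|$, all sets in such a combination are bases. ∎

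In particular, $2W^*$ is the largest weight of a common base of two matroids. It can therefore be found with polynomially many rank evaluations [Fr].

The difficulty is that many sets $X$ may have the same $m(X)$, and their terms can cancel whatever the lengths are. We now show that time-reversal invariance prevents this at every vertex of $2P$.

## 4. The cutting formula

Give $k$ a weight $\varepsilon\in\{0,1\}$, and give every other variable a real weight. Let $\deg$ be the resulting weighted degree of a polynomial, with $\deg0=-\infty$. Extend it to rational functions by $\deg(f/g)=\deg f-\deg g$. Then
$$\deg(fg)=\deg f+\deg g,\qquad\deg(f+g)\le\max(\deg f,\deg g).$$
A polynomial with coefficients in $\mathbb C(k)$ has degree equal to the largest degree of its terms.

Fix $w\in\mathbb R^E$, and give $z_e$, $z_h$ and $z_{\bar h}$ the weight $w_e$. A *cut* of $w$ is a vector $a\in\mathbb R^H$ with $a_h+a_{\bar h}=2w_{e(h)}$ for all $h$. Negative entries are allowed.

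**Proposition 6.** *If $\sigma$ is symmetric, then*
$$\deg D=\deg\widetilde D=\min_{a\text{ a cut of }w}\ \sum_v\ \max_{X\in\mathcal F_v}\Big(\varepsilon\deg_k\det\sigma_v[X,X]+\sum_{h\in X}a_h\Big).\tag{9}$$

*Proof.* Introduce variables $u_h$ and put $\Delta=\operatorname{diag}(u_h)$. Let
$$G=\det(I-\sigma\Delta)=\prod_v\sum_{X\subseteq H_v}(-1)^{|X|}\det\sigma_v[X,X]\prod_{h\in X}u_h .$$
When $u_h$ has weight $a_h$, the degree of $G$ is the sum over $v$ in (9). Denote it by $\deg_aG$.

Clearly $\deg D\le\deg\widetilde D$. It therefore suffices to prove that $\deg\widetilde D\le\deg_aG$ for every cut, and that $\deg_aG\le\deg D$ for some cut.

Both steps use the following fact. If $T_0$ is symmetric and $I-\sigma T_0$ is invertible, then $M=(I-\sigma T_0)^{-1}\sigma=\sigma(I-T_0\sigma)^{-1}$ is symmetric, and for every matrix $T_1$,
$$\det\big(I-\sigma(T_0+T_1)\big)=\det(I-\sigma T_0)\det(I-MT_1).\tag{10}$$
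In our applications $\det(I-\sigma T_0)$ is a polynomial with constant term $1$, so the inverse exists over the field of rational functions.

*Step 1: every cut gives an upper bound.* Fix a cut $a$ and take $T_0=\Delta$. Applying (10) to diagonal $T_1$ gives, for $h\ne g$,
$$M_{hh}=-\frac{\partial_{u_h}G}{G},\qquad M_{hh}M_{gg}-M_{hg}^2=\frac{\partial_{u_h}\partial_{u_g}G}{G}.$$
The right-hand sides have degrees at most $-a_h$ and $-a_h-a_g$, respectively. Hence
$$\deg M_{hg}\le-\tfrac12(a_h+a_g)\qquad\text{for all }h,g.$$
Because $a$ is a cut, the $(g,j)$ entry of $T-\Delta$ has degree at most $\frac12(a_g+a_j)$. So the $(h,j)$ entry of $I-M(T-\Delta)$ has degree at most $\frac12(a_j-a_h)$. Every term in the determinant of this matrix therefore has degree at most $0$. Formula (10) with $T_1=T-\Delta$ gives $\deg\widetilde D\le\deg_aG$.

*Step 2: some cut gives a lower bound.* Consider matrices that are block diagonal with respect to the edges, in which the block of $e=\{h,\bar h\}$ is either
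$$\begin{pmatrix}0&z_e\\z_e&0\end{pmatrix}\ \text{(intact)}\qquad\text{or}\qquad\begin{pmatrix}u_h&0\\0&u_{\bar h}\end{pmatrix}\ \text{(cut)}.$$
For such a matrix $T'$, the polynomial $\det(I-\sigma T')$ equals $D$ when all edges are intact and $G$ when all are cut. We cut the edges one at a time. Each time we choose the two new weights, with sum $2w_e$, so that the degree does not increase.

Let $e=\{h,\bar h\}$ be the next edge. Let $T_0$ be the current matrix with the block of $e$ replaced by zero. Let $T_1$ consist of the single block $\left(\begin{smallmatrix}u_h&z_e\\z_e&u_{\bar h}\end{smallmatrix}\right)$. By (10),
$$\det\big(I-\sigma(T_0+T_1)\big)=f_0+f_1u_h+f_2u_{\bar h}+f_3z_e+f_4(u_hu_{\bar h}-z_e^2),$$
where $f_0=\det(I-\sigma T_0)$ and
$$f_1=-f_0M_{hh},\quad f_2=-f_0M_{\bar h\bar h},\quad f_3=-2f_0M_{h\bar h},\quad f_4=f_0(M_{hh}M_{\bar h\bar h}-M_{h\bar h}^2).$$
The $f_i$ involve only variables whose weights are already fixed, and they satisfy
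$$4f_1f_2=f_3^2+4f_0f_4.\tag{11}$$

Put $\delta_i=\deg f_i$. The degree before cutting $e$ is the finite number
$$\delta=\max(\delta_0,\ \delta_3+w_e,\ \delta_4+2w_e).$$
The degree after cutting is
$$\max(\delta_0,\ \delta_1+a_h,\ \delta_2+a_{\bar h},\ \delta_4+2w_e).$$
By (11),
$$\delta_1+\delta_2\le\max(2\delta_3,\ \delta_0+\delta_4)\le2\delta-2w_e.$$
So there is a real number $a_h$ with $2w_e-\delta+\delta_2\le a_h\le\delta-\delta_1$. This remains true if $\delta_1$ or $\delta_2$ is $-\infty$. With $a_{\bar h}=2w_e-a_h$, the degree after cutting is at most $\delta$.

When all edges have been cut, we have a cut $a$ with $\deg_aG\le\deg D$. ∎

Identity (11) is a form of the Desnanot–Jacobi identity for symmetric matrices, a standard tool in the study of their principal minors [AV]. The families $\mathcal F_v$ are Bouchet's representable delta-matroids [Bo]. Formula (9) is analogous to Frank's weight splitting [Fr]. Related half-integral polytopes occur in fractional matroid matching, where they describe noncommutative ranks [OS].

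## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** The matrices $S_v$ are rational functions of the symmetric matrices $U_v$, so $\sigma$ is symmetric. Consider the linear program
$$\max_{\pi\text{ consistent}}\ \sum_v\sum_{X\in\mathcal F_v}\pi_v(X)\Big(\varepsilon\deg_k\det\sigma_v[X,X]+\sum_{h\in X}w_{e(h)}\Big).\tag{12}$$
It is bounded, and it is feasible because $\emptyset\in\mathcal F_v$. Attach a multiplier $\theta_e$ to the consistency constraint of $e=\{h,\bar h\}$, and put $a_h=w_e+\theta_e$ and $a_{\bar h}=w_e-\theta_e$. The dual problem is then exactly the minimum in (9). Hence $\deg D$, $\deg\widetilde D$ and (12) are all equal. The terms of (12) containing $w$ add up to $2w\cdot t(\pi)$.

(a) Take $\varepsilon=0$. As functions of $w$, these three quantities are support functions of polytopes:

* $\deg D$ is that of the Newton polytope of $D$;
* $\deg\widetilde D$ is that of $2P$, by Lemma 5;
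* (12) is that of $2\{t(\pi):\pi\text{ consistent}\}$.

They agree for all $w\in\mathbb R^E$, so the three polytopes coincide. Finally, $t=t(\pi)$ for some consistent $\pi$ exactly when each $t|_v$ lies in $\operatorname{conv}\{\mathbf 1_X:X\in\mathcal F_v\}$.

(b) Take $\varepsilon=1$ and $w=\mu\ell$. For generic $\ell$, distinct monomials of $D$ give distinct exponents in $D(e^{ik\ell})$. The function $\lambda(\mu)$ in the theorem on exponential sums is therefore $\deg D$, which equals $\Lambda(\mu)$ by (12). ∎

**Proof of Theorem 1.**

(a) By (8) and Lemma 5, every exponent vector of $D$ lies in $2P\subseteq[0,2]^E$. So (7) gives $W\le W^*\le V$.

If $W^*=V$, then $\mathbf 1_H\in Q$, so $c_H=\pm\prod_v\det\sigma_v$ is nonzero. Conversely, $c_H$ is the coefficient of $e^{2ikV}$ in $D(e^{ik\ell})$, so $c_H\ne0$ implies $W=V$.

(b) The vertices of $2P$ lie in $\{0,1,2\}^E$. For generic $\ell$ no two of them have the same scalar product with $\ell$, so the maximizer is unique.

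If $t^*$ is the unique maximizer, then $m^*=2t^*$ is a vertex of $2P$, and no monomial other than $z^{m^*}$ contributes to $e^{2ikW^*}$. By (7) it suffices to show that $z^{m^*}$ has a nonzero coefficient. By Lemma 5, there is at least one $X$ with $m(X)=m^*$ and $c_X\ne0$.

*Case 1* follows from Theorem 2(a).

*Case 2.* If $m^*\in\{0,2\}^E$, only one set $X$ has $m(X)=m^*$, so nothing can cancel. For the claim about trees, note that $c_X\ne0$ forces $|X\cap H_v|=|\bar X\cap H_v|$ for all $v$, because $\sigma$ is block diagonal. So the edges with $m(X)_e=1$ form a subgraph in which all degrees are even. In a tree this subgraph has no edges.

*Case 3.* The coefficient of $z^m$ in $D_\varphi$ is
$$\sum_{m(X)=m}c_X\exp\Big(i\sum_{h\in X}\varphi_h\Big).$$
Two different sets in this sum choose different ends of some edge with $m_e=1$. They therefore give different characters of the torus of phases. If $m$ is a vertex of $2P$, the sum is thus a nonzero trigonometric polynomial in $\varphi$ with coefficients in $\mathbb C(k)$, and it vanishes only on a closed null set. Outside the union of these finitely many sets, $D_\varphi$ has Newton polytope $2P$.

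(c) After conjugating the $U_v$ by diagonal unitary matrices as in Case 3, we may assume that $D=\sum_m b_m(k)z^m$ has Newton polytope $2P$. In the time-reversal invariant case no conjugation is needed.

Choose $\xi\in(0,1)^E$. For each $h\in H_v$, attach two new leads $h',h''$ at $v$. Let $\Sigma_v$ be the permutation matrix that swaps each $h'$ with $h''$. Let $O_v$ be the real orthogonal matrix that rotates each coordinate plane $(h,h')$ through the angle $\arccos\xi_{e(h)}$ and fixes the remaining coordinates. Put
$$U_v'=O_v^{\mathsf T}(U_v\oplus\Sigma_v)O_v .$$
This matrix is unitary, and it is symmetric if $U_v$ is. Since $\Sigma_v^2=I$, its scattering matrix is $O_v^{\mathsf T}(S_v\oplus\Sigma_v)O_v$. Since $(\Sigma_v)_{h'g'}=0$, the new internal block has entries $\xi_{e(h)}\xi_{e(g)}\sigma_{hg}$.

The ranks $r_v$ are therefore unchanged, and $z_e$ is replaced by $\xi_e^2z_e$ in $D$. The coefficient of $e^{2ikW^*}$ becomes
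$$\sum_{m\cdot\ell=2W^*}b_m(k)\,\xi^{2m}.$$
This is a nonzero polynomial in $\xi$, so it is nonzero for some $\xi\in(0,1)^E$. ∎

## 6. Permutation-symmetric couplings

**Proof of Theorem 3.** Fix $v$ and write $d=d_v$. Let $\lambda_0$ be the eigenvalue of $U_v$ on constant vectors, and $\lambda_1$ the eigenvalue on their orthogonal complement. If $d=1$, put $\lambda_1=\lambda_0$. With
$$s_\lambda(k)=\frac{(k+1)\lambda+k-1}{(k-1)\lambda+k+1},$$
we have $\sigma_v=\alpha_vJ+\beta_vI$, where $\beta_v=s_{\lambda_1}\neq0$ and $\alpha_v=(s_{\lambda_0}-s_{\lambda_1})/d$. Since $s_\lambda(1)=\lambda$, we have $\alpha_v=0$ iff $U_v$ is scalar.

A principal minor of size $j$ equals
$$\beta_v^{\,j-1}(\beta_v+j\alpha_v)=\beta_v^{\,j-1}\,\frac{(d-j)s_{\lambda_1}+js_{\lambda_0}}{d}.\tag{13}$$
Suppose it vanishes. Setting $k=1$ gives $j=d/2$ and $\lambda_0=-\lambda_1$. As $k\to\infty$, $s_\lambda\to1$ unless $\lambda=-1$, so $\{\lambda_0,\lambda_1\}=\{1,-1\}$. Conversely, $s_{\pm1}\equiv\pm1$. Hence (13) vanishes iff $v$ is special and $j=d_v/2$.

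(a) By Theorem 2(a), it remains to identify, for special $v$, the convex hull of the *allowed* vertices $\mathbf 1_X$, $|X|\ne d/2$, of the cube $[0,1]^{H_v}$. Let $L$ be the set of $y$ in the cube with $\|y-\mathbf 1_X\|_1\ge1$ whenever $|X|=d/2$. These are the inequalities (4). They are affine on the cube, so $L$ is convex, and $L$ contains all allowed vertices.

Let $c$ be a vector with no zero coordinate, and let $\mathbf 1_Y$ maximize $c\cdot y$ on the cube. If $Y$ is allowed, then $\mathbf 1_Y$ also maximizes $c\cdot y$ on $L$. Otherwise every $y\in L$ satisfies
$$c\cdot y=c\cdot\mathbf 1_Y-\sum_h|c_h|\,|y_h-\mathbf 1_Y(h)|\le c\cdot\mathbf 1_Y-\min_h|c_h|.$$
Equality holds at a neighbouring vertex of the cube, and that vertex is allowed. So $L$ and the hull of the allowed vertices have the same support function on a dense set of directions. They are therefore equal.

(b) Given $m\in\{0,1,2\}^E$, let $A$, $C$ and $B$ be the sets of edges with $m_e=0$, $1$ and $2$, respectively. Put $j_v=\deg_Bv$.

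Suppose $m(X)=m$ and $c_X\ne0$. Then each block $\sigma_v[\bar X\cap H_v,X\cap H_v]$ is square and nonsingular. The half-edges of $B$ at $v$ index both a row and a column. Each half-edge of $C$ at $v$ indexes only a row or only a column. A column whose index is not a row index has all entries equal to $\alpha_v$, so there is at most one such column.

Hence at each $v$ either $\deg_Cv=0$, or $\deg_Cv=2$ and exactly one of the two half-edges belongs to $X$. So $C$ is a union of vertex-disjoint cycles, and $X$ corresponds to a choice of orientation of each cycle.

Now take any $X$ of this form. Let $\nu:X\to\bar X$ be the bijection that fixes $X\cap\bar X$ and sends each remaining half-edge to the other half-edge of $C$ at the same vertex. The matrix $(\sigma_{\nu(h)g})_{h,g\in X}$ is block diagonal:

* For $v$ not on $C$, its block has determinant (13) with $j=j_v$.
* For $v$ on $C$, its block is $\alpha_vJ+\beta_v\operatorname{diag}(1,\dots,1,0)$, with determinant $\alpha_v\beta_v^{j_v}$.

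The matrix in (8) differs from this one by the row permutation $h\mapsto\nu^{-1}(\bar h)$. This permutation has one transposition for each edge of $B$, and one cycle of length $|\gamma|$ for each cycle $\gamma$ of $C$. Also $(-1)^{|X|}=(-1)^{|C|}$. Thus $c_X$ does not depend on the orientations.

Let $\Phi_\gamma$ be the flux of $\gamma$. Summing over orientations, we find that the coefficient of $z^m$ in $D_\varphi$ is
$$(-1)^{|B|}\prod_{\gamma\subseteq C}(-2\cos\Phi_\gamma)\prod_{v\text{ on }C}\alpha_v\beta_v^{j_v}\prod_{v\text{ not on }C}\beta_v^{\,j_v-1}(\beta_v+j_v\alpha_v).\tag{14}$$
For $v$ not on $C$ we have $j_v=p_v-\deg_Av$, so $j_v=d_v/2$ iff $\deg_Av=\frac12(p_v-q_v)$. Hence the coefficient is nonzero exactly for the pairs $(A,C)$ listed in the theorem. Since $\frac12m\cdot\ell=V-\ell(A)-\frac12\ell(C)$, formula (5) follows from (7) and genericity. ∎

**Proof of Corollary 4.**

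(a) At a balanced vertex, (4) reads $\sum_{h\in H_v}(1-t_{e(h)})\ge1$. Multiplying by $y_v$ and summing over $v$ gives $V-\ell\cdot t\ge\sum_vy_v$ for all $t\in P$. Now apply Theorem 1(a).

(b) Take $t_e=1-1/p$ for all $e$. With $j=d_v/2\geq1$, the left side of (4) is $j/p+(p_v-j)(1-1/p)$. If $p_v>j$, this is at least $1$. If $p_v=j$, then $v$ is balanced and the value is $p_v/p\ge1$. So $t\in P$, and Theorem 1(b) gives the bound.

For sharpness, take a star with $p$ edges and $p$ leads at its centre. Part (a) gives $W\le V-\min_e\ell_e$. Now let generic lengths tend to a common value.

(c) A pair $(A,C)$ with nonzero coefficient contains, at each balanced vertex, an edge of $A$ or two edges of $C$. No edge meets two balanced vertices, so
$$\ell(A)+\tfrac12\ell(C)\ge\sum_{v\text{ balanced}}\ell_{\min}(v).$$
This proves the inequality.

Equality in the last display forces every edge of $A\cup C$ to meet a balanced vertex. Such edges form vertex-disjoint stars, so $C=\emptyset$. Thus the pairs attaining equality are those in which $C=\emptyset$ and $A$ consists of one shortest edge at each balanced vertex.

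For Kirchhoff coupling, (13) equals $(-1)^j(1-2j/d_v)$. Since $\sum_vj_v$ is even, for these pairs (14) becomes
$$(-1)^{|E|-|A|}\prod_v\frac{q_v-p_v+2\deg_Av}{d_v}.$$
Summing over the choices of $A$ gives a nonzero constant times
$$\prod_{v\text{ balanced}}\ \sum_{v'}\Big(1-\frac2{p_{v'}-q_{v'}}\Big).$$
The criterion for equality follows from (7). ∎

## 7. Examples and sharpness

**Balanced polygons.** Attach two leads to each vertex of an $n$-gon with Kirchhoff coupling, as in [DEL, Section 7.2]. The constraints (4) are $t_e+t_{e'}\le1$ for consecutive edges. For the triangle with generic lengths this gives
$$W=\max\big(\ell_1,\ \ell_2,\ \ell_3,\ \tfrac12(\ell_1+\ell_2+\ell_3)\big).$$
For the equilateral $n$-gon, $W^*=V/2$. By [DEL, Theorem 7.3] this equals $W$ unless $4\mid n$, in which case $W$ is smaller by one edge length. Since $W^*$ is continuous in $\ell$, Theorem 1 shows that this drop disappears under every small generic perturbation of the lengths.

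**A loop with two leads and nonzero $\delta$-coupling.** The principal minors of sizes $0,1,2$ have degrees $0,0,-1$ in $k$. Thus $\Lambda(\mu)=\max(0,\ \mu\ell,\ 2\mu\ell-1)$. Theorem 2(b) gives two strips, at $\mu=0$ and $\mu=1/\ell$, each with $\ell R/\pi+O(1)$ resonances. This agrees with the explicit solution in [DEL, Section 6].

**The hypothesis on the lengths cannot be dropped.** Take a Kirchhoff vertex with two leads and two pendant edges. Impose Neumann ($\eta_j=1$) or Dirichlet ($\eta_j=-1$) conditions at the free ends. Then
$$D=1+\tfrac12(\eta_1z_1^2+\eta_2z_2^2),$$
and the ranks $r_v$ do not depend on the signs. For $\ell_1=\ell_2$ we get $W=W^*=\ell_1$ if $\eta_1=\eta_2$, but $W=0$ if $\eta_1=-\eta_2$.

**Time-reversal invariance cannot be dropped from Theorem 1(b)1.** This example is from [EL]. A Kirchhoff vertex with two leads and one loop of flux $\Phi$ has $D_\varphi=1-z\cos\Phi$. The flux can be absorbed into $U_v$ without changing the ranks. For every length, $W=W^*=\ell/2$ if $\cos\Phi\ne0$, and $W=0$ otherwise.
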